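\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Sharp BK Inequality for \\ Disjoint Paths in Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the maximal number of edge-disjoint open paths from $s$ to $t$ in independent bond percolation on a finite graph, and let $\theta=\Pp\{X\ge1\}$. We prove that $\Pp\{X\ge2\}\le\theta+(1-\theta)\log(1-\theta)$ on every graph, directed or undirected. This improves the van den Berg--Kesten bound $\theta^2$ and is optimal for every $\theta$. More generally, we determine the optimal bound for the disjoint occurrence of two connections with a common endpoint. Our inequality is the first in a sequence conjectured by \citet{Gladkov}. We prove the whole sequence for planar graphs with $s$ and $t$ on a common face.
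\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a finite graph, directed or undirected, with parallel edges allowed. Each edge $e$ is open with probability $p_e\in[0,1]$, independently of the others. For distinct vertices $s$ and $t$, let $X$ be the maximal number of edge-disjoint open paths from $s$ to $t$, and let $\theta=\Pp\{X\ge1\}$. The inequality of \citet{BK}, known as the BK inequality, gives $\Pp\{X\ge k\}\le\theta^k$. It compares the $k$ paths with paths in $k$ independent copies of the graph, and so makes no use of the fact that they are interchangeable. If $s$ and $t$ are joined by many parallel edges of small probability, then $X$ is nearly Poisson, and for small $\theta$ the bound is too large by a factor of about $k!$.

\citet{Gladkov} conjectured that this example is extremal. Define $\lambda_k\in[0,\infty]$ by
\begin{equation}
    \label{eq:lambda}
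    \Pp\{X\ge k\}=\Pp\{\Poi(\lambda_k)\ge k\},\qquad k\ge1.
\end{equation}
The conjecture states that $\lambda_1\ge\lambda_2\ge\lambda_3\ge\cdots$. Since $\lambda_1=-\log(1-\theta)$, its first inequality reads
\begin{equation}
    \label{eq:two}
    \Pp\{X\ge2\}\le\theta+(1-\theta)\log(1-\theta)
    =\frac{\theta^2}{2}+\frac{\theta^3}{6}+\frac{\theta^4}{12}+\cdots.
\end{equation}

We prove \eqref{eq:two} on every graph, in a form that lets the two paths start at different vertices. For $s_1,s_2\ne t$, possibly equal, let $A_i$ be the event that an open path leads from $s_i$ to $t$, and let $A_1\circ A_2$ be the event that two such paths can be chosen edge-disjoint. Put
\[
    d_1=\Pp(A_1^c),\qquad d_2=\Pp(A_2^c),\qquad d_0=\Pp(A_1^c\cap A_2^c).
\]

\begin{theorem}
    \label{thm:main}
    On every finite graph, directed or undirected,
    \begin{equation}
        \label{eq:main}
        \Pp(A_1\circ A_2)\le\Pp(A_1\cap A_2)-d_0\log\frac{d_0}{d_1d_2},
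    \end{equation}
    where the last term is $0$ if $d_0=0$. In particular, $\lambda_1\ge\lambda_2$, and
    \begin{equation}
        \label{eq:gap}
        \Pp(A_1)\Pp(A_2)-\Pp(A_1\circ A_2)\ge\tfrac12\Cov(A_1,A_2)^2.
    \end{equation}
\end{theorem}

The bound \eqref{eq:two} is optimal for every $\theta$, and over directed graphs \eqref{eq:main} is optimal for every possible positive triple $(d_0,d_1,d_2)$; see Remark~\ref{rem:sharp}. For the remaining inequalities of the conjecture we need planarity.

\begin{theorem}
    \label{thm:planar}
    If $G$ is an undirected plane graph with $s$ and $t$ on a common face, then $\lambda_k\ge\lambda_{k+1}$ for every $k\ge1$. In particular, $X$ is stochastically dominated by $\Poi(-\log(1-\theta))$.
\end{theorem}

In the setting of Theorem~\ref{thm:planar}, \citet{Gladkov} proved that $\Pp\{X\ge3\}^2\le\Pp\{X\ge2\}^3$. This also follows from $\lambda_2\ge\lambda_3$, because Poisson tails are log-concave. For general increasing events, \citet{BaronKahn} dominated the number of disjoint occurrences by a sum of independent indicators. Applied to individual paths, their theorem gives a Poisson-type tail whose parameter is the expected number of open paths, which can be arbitrarily larger than $\lambda_1$. \citet{RT} used quantitative correlation inequalities to separate planar arm exponents. \citet{CerfTesio} characterized equality in the BK inequality, and \citet{Tesio} bounded its gap from below in terms of influences and pivotal probabilities. The last two results concern all increasing events. The bound \eqref{eq:gap} is specific to connections, but it depends only on their covariance. We do not prove Gladkov's conjecture in full: on general graphs, the inequalities $\lambda_k\ge\lambda_{k+1}$ with $k\ge2$ remain open.

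\paragraph{Proof outline.}

We begin with one source in a directed graph (Section~\ref{sec:cells}). Let $D=\{X=0\}$ and $d=\Pp(D)$. Then \eqref{eq:two} says that $d\log(1/d)$, the entropy of the indicator of $D$, is at most $\Pp\{X=1\}$. Tensorizing the entropy edge by edge bounds it by the expected number of open pivotal edges. This is not enough, because a configuration with $X=1$ may have many pivotal edges in series, and we may count only one of them.

We therefore tensorize over larger subcubes, which we call cells. A cell leaves free one edge together with everything that can be reached only through that edge, and each configuration with $X=1$ lies in exactly one cell. The cells overlap on $D$. However, at every step of the exploration of the cluster of $s$, the relevant part of $D$ is partitioned by cells in which the next edge is free. An entropy lemma, proved in Section~\ref{sec:entropy}, shows that this property suffices.

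Section~\ref{sec:reduction} passes to two sources and to undirected graphs. Theorem~\ref{thm:planar} has a separate proof (Section~\ref{sec:planar}), by duality and a submartingale that follows the growth of a ball in the dual graph.

\section{Bottlenecks, cells, and the one-source bound}
\label{sec:cells}

In this section $G$ is directed. A configuration is the set $\omega\subseteq E$ of open edges, and $\Omega=2^E$. Paths have no repeated vertices. A vertex $v$ is \emph{reached} in $\omega$ if an open path leads from $s$ to $v$. A \emph{bottleneck} for a reached vertex is an edge that lies on all such paths, and a reached vertex without bottlenecks is \emph{doubly reached}. In particular, $s$ is always doubly reached. By Menger's theorem, $X=1$ exactly when $t$ is reached but not doubly reached.

A path ending at $v$ uses no edge with tail $v$, so such edges have no effect on whether $v$ is doubly reached. The next lemma is the usual decomposition at the first pivotal edge, familiar from the lace expansion \citep{HaraSlade}.

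\begin{lemma}[First bottleneck]
    \label{lem:first}
    Suppose that $v$ is reached but not doubly reached in $\omega$. Then exactly one bottleneck $b$ for $v$ has its tail doubly reached in $\omega\setminus\{b\}$.
\end{lemma}
\begin{proof}
    Fix an open path $P$ from $s$ to $v$. It contains all bottlenecks for $v$. Let $b$ be the first of them along $P$, and let $u$ be its tail. Every open path from $s$ to $v$ passes through $u$. Hence a bottleneck for $u$ would be a bottleneck for $v$ preceding $b$ on $P$, and there is none. So $u$ is doubly reached in $\omega$, and therefore in $\omega\setminus\{b\}$.

    Let $b'$ be a later bottleneck, with tail $u'$. If an open path from $s$ to $u'$ avoided $b$, we could continue along $P$ and reach $v$ without $b$. Thus all open paths from $s$ to $u'$ use $b$, and $u'$ is not doubly reached in $\omega\setminus\{b'\}$.
\end{proof}

We call this edge the \emph{first bottleneck} for $v$.

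For an edge $b$, let $C_b(\omega)$ be the set of vertices reached in $\omega\setminus\{b\}$. The \emph{$b$-class} of $\omega$ is the set of configurations $\omega'$ that agree with $\omega$ on all edges other than $b$ with tail in $C_b(\omega)$. For such $\omega'$, the open paths from $s$ that avoid $b$ are the same in $\omega'$ as in $\omega$. Hence $C_b(\omega')=C_b(\omega)$, and the $b$-classes partition $\Omega$. Moreover, the same vertices are doubly reached in $\omega'\setminus\{b\}$ as in $\omega\setminus\{b\}$.

A $b$-class is a \emph{$b$-cell} if, for the configurations $\omega$ in it,
\begin{equation}
    \label{eq:cell}
    t\notin C_b(\omega)
    \qquad\text{and}\qquad
    \text{the tail of $b$ is doubly reached in $\omega\setminus\{b\}$}.
\end{equation}
Write $\Gamma_b$ for the set of $b$-cells and $\Gamma$ for the disjoint union of the sets $\Gamma_b$, so that each cell carries its label $b$. Let $D=\{X=0\}$. By Lemma~\ref{lem:first}, a configuration outside $D$ satisfies \eqref{eq:cell} if and only if $X=1$ and $b$ is the first bottleneck for $t$. Consequently
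\begin{equation}
    \label{eq:count}
    \sum_{Q\in\Gamma_b}\Pp(Q\setminus D)
    =\Pp\{X=1,\ \text{$b$ is the first bottleneck for $t$}\}.
\end{equation}

Now explore the cluster of $s$. Fix an order on $E$ and start with $R=\{s\}$. At each step, query the first unqueried edge with tail in $R$, and add its head to $R$ if it is open. Stop when no such edge remains. This is a decision tree, and we identify each of its nodes with the event $H$ that the exploration visits that node. At a leaf, $R$ is the set of reached vertices, so the tree decides whether $D$ occurs. An edge $e$ is \emph{free} in an event if changing the state of $e$ never changes membership in the event.

\begin{lemma}[Local partition]
    \label{lem:partition}
    Let $H$ be a node at which the edge $e$ is queried. There is a family $\Gamma(H)\subseteq\Gamma$ such that $e$ is free in every $Q\in\Gamma(H)$ and every configuration in $H\cap D$ lies in exactly one $Q\in\Gamma(H)$.
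\end{lemma}
\begin{proof}
    Let $a$ be the tail of $e$. It is reached in every configuration in $H$. For $\omega\in H$, put $\beta(\omega)=e$ if $a$ is doubly reached in $\omega$, and otherwise let $\beta(\omega)$ be the first bottleneck for $a$. Let $Q(\omega)$ be the $\beta(\omega)$-class of $\omega$, labelled by $\beta(\omega)$. We claim that $e$ is free in $Q(\omega)$, and that $\beta(\omega')=\beta(\omega)$ for all $\omega'\in Q(\omega)\cap H$.

    Suppose first that $a$ is doubly reached in $\omega$. Then $Q(\omega)$ is an $e$-class, so $e$ is free in it. The vertex $a$ is doubly reached in $\omega\setminus\{e\}$, hence in $\omega'\setminus\{e\}$, hence in $\omega'$. Thus $\beta(\omega')=e$.

    Otherwise let $b=\beta(\omega)$. Then $a\notin C_b(\omega)$, so $e$ is again free in $Q(\omega)$. The vertex $a$ is reached in $\omega'$, because $\omega'\in H$, but $a\notin C_b(\omega')$. So $b$ is a bottleneck for $a$ in $\omega'$. Its tail is doubly reached in $\omega'\setminus\{b\}$, and Lemma~\ref{lem:first} gives $\beta(\omega')=b$. This proves the claim.

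    It follows that $Q(\omega')=Q(\omega)$, with the same label, whenever $\omega'\in Q(\omega)\cap H$. Distinct labelled classes of this form are therefore disjoint on $H$. Each of them satisfies the second condition in \eqref{eq:cell}, and $Q(\omega)$ satisfies the first when $\omega\in D$. We may thus take $\Gamma(H)=\{Q(\omega):\omega\in H\cap D\}$.
\end{proof}

For any event $Q$, define
\begin{equation}
    \label{eq:ent}
    \cE(Q)=\Pp(Q\cap D)\log\frac{\Pp(Q)}{\Pp(Q\cap D)},
\end{equation}
with $\cE(Q)=0$ if $\Pp(Q\cap D)=0$. From $\log x\le x-1$ we get $\cE(Q)\le\Pp(Q\setminus D)$. Lemma~\ref{lem:partition} is exactly the hypothesis of Lemma~\ref{lem:entropy} below, whose conclusion is that $\cE(\Omega)$ is at most the sum of $\cE$ over the cells. Assuming that lemma for the moment, we obtain the one-source bound.

\begin{proposition}[One source]
    \label{prop:one}
    On a directed graph, with $d=\Pp(D)$,
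    \begin{equation}
        \label{eq:one}
        d\log\frac1d\le\sum_{b\in E}\ \sum_{Q\in\Gamma_b}\cE(Q)\le\Pp\{X=1\}.
    \end{equation}
\end{proposition}
\begin{proof}
    The left side is $\cE(\Omega)$, so the first inequality follows from Lemmas~\ref{lem:partition} and~\ref{lem:entropy}. For the second, use $\cE(Q)\le\Pp(Q\setminus D)$ and sum \eqref{eq:count} over $b$.
\end{proof}

\section{Proof of the entropy lemma}
\label{sec:entropy}

The graph plays no role in this section. Let $\Pp$ be a product measure on $\Omega=2^E$, let $D$ be any event, and define $\cE$ by \eqref{eq:ent}. For $x,y\ge0$, with $y>0$ whenever $x>0$, write $L(x,y)=x\log(y/x)$, where $L(0,y)=0$. The log-sum inequality, which is Jensen's inequality for the logarithm, states that
\begin{equation}
    \label{eq:logsum}
    \sum_jL(x_j,y_j)\le L\Big(\sum_jx_j,\sum_jy_j\Big).
\end{equation}

\begin{lemma}[Adaptive tensorization]
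    \label{lem:entropy}
    Fix a decision tree that decides $D$ and never queries a coordinate twice. Let $\Gamma$ be a finite indexed family of events. Suppose that for every internal node $H$, with query $e$, there is a subfamily $\Gamma(H)$ such that $e$ is free in each of its members and every point of $H\cap D$ lies in exactly one of them. Then
    \begin{equation}
        \label{eq:tensor}
        \cE(\Omega)\le\sum_{Q\in\Gamma}\cE(Q).
    \end{equation}
\end{lemma}
\begin{proof}
    Let $H$ be an internal node with query $e$. Denote its children by $H_0$ and $H_1$, according as $e$ is closed or open, and put $q_0=1-p_e$ and $q_1=p_e$. For an event $Q$, set
    \[
        J_H(Q)=\cE(Q\cap H)-\cE(Q\cap H_0)-\cE(Q\cap H_1).
    \]
    Since $\cE(Q)=L(\Pp(Q\cap D),\Pp(Q))$, inequality \eqref{eq:logsum} shows that $J_H(Q)\ge0$ for every $Q$. Each leaf is contained in $D$ or disjoint from it, so $\cE$ vanishes on all subsets of a leaf. Summing over the internal nodes therefore gives
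    \begin{equation}
        \label{eq:telescope}
        \cE(Q)=\sum_HJ_H(Q).
    \end{equation}

    Fix $H$, and write $n_i(Q)=\Pp(Q\cap H_i\cap D)$ and $n(Q)=n_0(Q)+n_1(Q)$. If $e$ is free in $Q$, then it is free in $Q\cap H$, and independence gives $\Pp(Q\cap H_i)=q_i\,\Pp(Q\cap H)$. The terms containing $\log\Pp(Q\cap H)$ then cancel in $J_H(Q)$, leaving
    \begin{equation}
        \label{eq:free}
        J_H(Q)=-\sum_{i=0}^1L\bigl(n_i(Q),\,q_i\,n(Q)\bigr).
    \end{equation}
    This applies to $\Omega$ and to every $Q\in\Gamma(H)$. By the partition hypothesis, $n_i(\Omega)=\sum_{Q\in\Gamma(H)}n_i(Q)$ for $i=0,1$. Applying \eqref{eq:logsum} to each of the two terms of \eqref{eq:free}, we find
    \[
        J_H(\Omega)\le\sum_{Q\in\Gamma(H)}J_H(Q)\le\sum_{Q\in\Gamma}J_H(Q),
    \]
    where the second step uses $J_H\ge0$. Summing over $H$ and using \eqref{eq:telescope} on both sides proves \eqref{eq:tensor}.
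\end{proof}

When $\Gamma$ consists of all one-dimensional subcubes, \eqref{eq:tensor} is the usual tensorization of entropy for an indicator, and the argument above is its martingale proof; see \citet[Chap.~4]{BLM} for background. The idea of decomposing such a quantity along a decision tree is familiar from the variance inequality of \citet{OSSS}.

\section{Two sources and undirected graphs}
\label{sec:reduction}

An undirected edge can be simulated by five directed ones, and two sources by a single source with two edges that are always open. The cells of those two edges are then estimated separately from the rest.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If $G$ is undirected, replace each edge $e=\{u,v\}$ by two new vertices $x_e,y_e$, four always-open edges $(u,x_e)$, $(v,x_e)$, $(y_e,u)$, $(y_e,v)$, and one edge $(x_e,y_e)$ that has the state of $e$. Edge-disjoint open paths in $G$ lift to edge-disjoint open directed paths. Conversely, every passage through the gadget of $e$ uses $(x_e,y_e)$, so edge-disjoint open directed paths between original vertices project to edge-disjoint open paths. The events $A_1$, $A_2$ and $A_1\circ A_2$ are unchanged, and we may assume that $G$ is directed.

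    For \eqref{eq:main} we may also assume $d_0>0$. Add a new source $s$ and always-open edges $b_1=(s,s_1)$ and $b_2=(s,s_2)$. Up to null sets, $D=A_1^c\cap A_2^c$ and $\{X\ge2\}=A_1\circ A_2$ in the enlarged graph. The $b_1$-cells partition the event $\{t\notin C_{b_1}\}$, which contains $D$ and has probability $d_2$. By \eqref{eq:logsum}, and by symmetry,
    \begin{equation}
        \label{eq:sourcecells}
        \sum_{Q\in\Gamma_{b_1}}\cE(Q)\le d_0\log\frac{d_2}{d_0},
        \qquad
        \sum_{Q\in\Gamma_{b_2}}\cE(Q)\le d_0\log\frac{d_1}{d_0}.
    \end{equation}

    If $b_1$ or $b_2$ is a bottleneck for $t$, it is the first one, since its tail is $s$. So when $X=1$ and the first bottleneck is some other edge, $t$ can be reached without $b_1$ and also without $b_2$. In that case $A_1$ and $A_2$ both occur, but not disjointly. By \eqref{eq:count},
    \begin{equation}
        \label{eq:othercells}
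        \sum_{b\ne b_1,b_2}\ \sum_{Q\in\Gamma_b}\cE(Q)\le\Pp(A_1\cap A_2)-\Pp(A_1\circ A_2).
    \end{equation}
    Substituting \eqref{eq:sourcecells} and \eqref{eq:othercells} into the first inequality of \eqref{eq:one}, where $d=d_0$, gives \eqref{eq:main}.

    When $s_1=s_2$, we have $d_0=d_1=d_2=1-\theta$, and \eqref{eq:main} becomes \eqref{eq:two}, that is, $\lambda_1\ge\lambda_2$.

    Finally, put $c=\Cov(A_1,A_2)=d_0-d_1d_2$. Harris's inequality gives $c\ge0$. If $d_0=0$, then $c=0$, and \eqref{eq:gap} follows from $A_1\circ A_2\subseteq A_1\cap A_2$. Otherwise \eqref{eq:main} and the bound $-\log(1-x)\ge x+x^2/2$ on $[0,1)$ give
    \[
        \Pp(A_1)\Pp(A_2)-\Pp(A_1\circ A_2)
        \ge-d_0\log\Big(1-\frac{c}{d_0}\Big)-c
        \ge\frac{c^2}{2d_0}\ge\frac{c^2}{2}.
        \qedhere
    \]
\end{proof}

\begin{remark}
    \label{rem:sharp}
    A bundle of $n$ parallel edges from $s$ to $t$, each open with probability $1-e^{-\lambda/n}$, has $\theta=1-e^{-\lambda}$ and approaches equality in \eqref{eq:two} as $n\to\infty$. For \eqref{eq:main}, take always-open directed edges from $s_1$ and $s_2$ to a vertex $w$, and join $s_1,s_2,w$ to $t$ by directed bundles with parameters $\alpha_1,\alpha_2,\gamma\ge0$. Then $d_i=e^{-\alpha_i-\gamma}$ for $i=1,2$, and $d_0=e^{-\alpha_1-\alpha_2-\gamma}$. These values cover all positive triples with $d_1d_2\le d_0\le\min(d_1,d_2)$. The two connections occur without occurring disjointly exactly when the bundles at $s_1$ and $s_2$ are closed and the bundle at $w$ has one open edge. The probability of this tends to $\gamma d_0=d_0\log(d_0/(d_1d_2))$.
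\end{remark}

\section{The full sequence for planar graphs}
\label{sec:planar}

Under the hypothesis of Theorem~\ref{thm:planar}, $X$ is a distance in the dual graph. We prove the corresponding statement for distances, which needs no planarity.

Give the edges of a finite connected undirected graph independent lengths in $\{0,1\}$, and fix a vertex $z$. For a nonempty vertex set $S$, let $T(S)$ be the distance from $S$ to $z$. Write $\Pi_k(\ell)=\Pp\{\Poi(\ell)\le k\}$, with $\Pi_{-1}=0$. For $k\ge0$, the function $\Pi_k$ decreases strictly from $1$ to $0$, so there is a unique $\ell_k(S)\in[0,\infty]$ with
\begin{equation}
    \label{eq:ell}
    \Pp\{T(S)\le k\}=\Pi_k(\ell_k(S)).
\end{equation}
Enlarging $S$ cannot increase $\ell_k(S)$.

\begin{proposition}[Distances]
    \label{prop:distance}
    For every nonempty $S$ and every $k\ge0$, we have $\ell_{k+1}(S)\le\ell_k(S)$.
\end{proposition}
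\begin{proof}
    We use induction on $k$, simultaneously for all $S$. We may assume $\ell_k(S)<\infty$. Define
    \begin{equation}
        \label{eq:psi}
        \Psi(x,\ell)=\Pi_k(\ell)+\frac{\ell}{k+1}\bigl(x-\Pi_{k-1}(\ell)\bigr).
    \end{equation}
    Since $\Pi_k'(\ell)=-e^{-\ell}\ell^k/k!$, a direct computation gives
    \begin{equation}
        \label{eq:psifacts}
        \Psi(\Pi_k(\ell),\ell)=\Pi_{k+1}(\ell),
        \qquad
        \frac{\partial\Psi}{\partial\ell}(x,\ell)=\frac{x-\Pi_k(\ell)}{k+1}.
    \end{equation}

    Start with $Z=S$. At each step, reveal the first unrevealed edge incident to $Z$, in a fixed order, and add its endpoints to $Z$ if it has length $0$. Stop, after $\tau$ steps, when no such edge remains. Let $\cF_n$ be the information from the first $n$ steps, and let $S_n$ consist of $S$ and the endpoints of the first $n$ revealed edges, \emph{whatever their lengths}. Keep both constant for $n\ge\tau$, and put
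    \[
        M_n=\Pp\{T(S)\le k\mid\cF_n\},
        \qquad
        \Lambda_n=\ell_k(S_n).
    \]
    Then $M_n$ is a martingale and $\Lambda_n$ is nonincreasing. Moreover $\Lambda_{n+1}$ is $\cF_n$-measurable, because the next edge is chosen before its length is seen.

    All revealed edges have both endpoints in $S_n$, so their lengths do not affect $T(S_n)$. Given $\cF_n$, this distance therefore has the same law as it has for the corresponding fixed set. Since $T(S)\ge T(S_n)$, we get $M_n\le\Pi_k(\Lambda_n)$. By \eqref{eq:psifacts}, the function $\Psi(M_n,\cdot)$ is then nonincreasing on $[0,\Lambda_n]$. As $\Psi$ is affine in its first argument,
    \[
        \Ee\bigl[\Psi(M_{n+1},\Lambda_{n+1})\mid\cF_n\bigr]
        =\Psi(M_n,\Lambda_{n+1})\ge\Psi(M_n,\Lambda_n).
    \]
    The time $\tau$ is bounded and $M_0=\Pi_k(\Lambda_0)$. Hence
    \begin{equation}
        \label{eq:submart}
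        \Ee\,\Psi(M_\tau,\Lambda_\tau)\ge\Pi_{k+1}(\ell_k(S)).
    \end{equation}

    We claim that
    \begin{equation}
        \label{eq:terminal}
        \Psi(M_\tau,\Lambda_\tau)\le\Pi_k(\Lambda_\tau)=\Pp\{T(S)\le k+1\mid\cF_\tau\}.
    \end{equation}
    At time $\tau$, the set $Z$ consists of the vertices at distance $0$ from $S$. If $z\in Z$, then $\Lambda_\tau=0$ and all three quantities equal $1$. If $z\notin Z$, every path from $S$ to $z$ leaves $Z$ along an edge of length $1$ that ends in $S_\tau$, and every vertex of $S_\tau$ is within distance $1$ of $S$. Thus $T(S)=1+T(S_\tau)$, which gives the equality in \eqref{eq:terminal}. For $k=0$ it also gives $M_\tau=0$. For $k\ge1$ it gives
    \[
        M_\tau=\Pi_{k-1}(\ell_{k-1}(S_\tau))\le\Pi_{k-1}(\Lambda_\tau),
    \]
    by the induction hypothesis. In both cases the second term of \eqref{eq:psi} is nonpositive, and \eqref{eq:terminal} follows.

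    Combining \eqref{eq:submart} and \eqref{eq:terminal} yields $\Pp\{T(S)\le k+1\}\ge\Pi_{k+1}(\ell_k(S))$, which is the assertion.
\end{proof}

The process $\Psi(M_n,\Lambda_n)$ is modelled on the martingales of \citet{AzemaYor}, with the predictable bound $\Pi_k(\Lambda_n)$ in place of the running maximum of $M_n$.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
    If $s$ and $t$ lie in different components, every $\lambda_k$ is $0$. Otherwise we may assume that $G$ is connected. Draw an auxiliary edge from $s$ to $t$ inside their common face, dividing it into faces $y$ and $z$. Form the dual graph and delete the dual of the auxiliary edge. Give each remaining dual edge length $1$ if its primal edge is open, and length $0$ otherwise.

    By planar duality, the inclusion-minimal edge sets separating $s$ from $t$ in $G$ correspond to the dual paths from $y$ to $z$. Menger's theorem then gives $X=T(\{y\})$. Comparing \eqref{eq:lambda} with \eqref{eq:ell}, we see that $\lambda_k=\ell_{k-1}(\{y\})$, so Proposition~\ref{prop:distance} gives $\lambda_k\ge\lambda_{k+1}$ for all $k\ge1$. In particular $\Pp\{X\ge k\}\le\Pp\{\Poi(\lambda_1)\ge k\}$ for all $k$, and $\lambda_1=-\log(1-\theta)$.
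\end{proof}

\end{document}
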